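# Estimating the Minimizer of a Convex Function from Stochastic Gradients: Benchmarks, Optimality, and Adaptivity in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately the minimizer of an individual convex function can be located from stochastic subgradients. The known procedure for approaching the local minimax benchmark of this problem is one-dimensional and loses logarithmic factors. We give one procedure that attains the benchmark up to a constant in every dimension, whenever the local modulus of continuity grows polynomially. For an arbitrary modulus, we show that the minimax number of queries is a sum over dyadic scales, and we attain this sum for all moduli at once with universal constants. Adapting to unknown strong convexity, Hölder growth or sharpness therefore costs only a constant factor. The procedure measures the modulus by solving deliberately tilted problems at low accuracy.

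## 1. Introduction

The speed at which stochastic approximation locates a minimizer depends on how fast the objective rises around it. Optimal rates are known when this growth is specified in advance (Nemirovski and Yudin, 1983; Ramdas and Singh, 2013). Methods that adapt to unknown growth pay logarithmic or doubly logarithmic factors (Juditsky and Nesterov, 2014; Carmon and Hinder, 2022).

Chatterjee, Duchi, Lafferty and Zhu (2016) proposed a more demanding standard, which judges a method at each function against the hardest alternative to that function. They approached this benchmark in one dimension, up to logarithmic factors, under a polynomial growth condition on the modulus of continuity. To our knowledge, it has remained open whether the benchmark can be attained in higher dimensions and whether the logarithms are needed. This paper settles both questions.

Let $X\subset\mathbb R^d$ be a known compact convex set of diameter $D>0$. Let $\mathcal F$ be the class of convex, $G$-Lipschitz functions on $\mathbb R^d$ that have a unique minimizer $Z(f)$ over $X$. A query at $x\in X$ returns a fresh random vector $g$ with

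$$
\mathbb E g\in\partial f(x),\qquad \mathbb E\|g\|^2\le G^2. \tag{1.1}
$$

An *instance* $P$ is a function $f\in\mathcal F$ together with such an oracle. A procedure knows $X$, $G$ and its budget of $T$ queries. It may be adaptive and randomized.

### 1.1 Function-specific Benchmarks

The benchmark at an instance $P$ is

$$
R_T(P)=\sup_{P'}\ \inf_{\hat Z}\ \max_{Q\in\{P,P'\}}\mathbb E_Q\|\hat Z-Z(Q)\|,
$$

where $Z(Q)$ is the minimizer in instance $Q$. Write $A=\partial f+N_X$, with $N_X$ the normal cone. The *slope* of $f$ at $y\in X$ is $|\partial f|(y)=\min\{\|a\|:a\in A(y)\}$. The local modulus of continuity and its inverse, the *slope profile*, are

$$
\begin{aligned}
\omega(\varepsilon;f)&=\max\{\|y-Z(f)\|:\ |\partial f|(y)\le\varepsilon\},\\
s(r;f)&=\min\{|\partial f|(y):\ \|y-Z(f)\|\ge r\},
\end{aligned}
$$

with $\min\emptyset=\infty$. Define also

$$
N(\delta;f)=\sum_{l\ge0}\frac{G^2}{s(2^l\delta;f)^2},\qquad
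\delta_T(f)=\inf\{\delta>0:\ N(\delta;f)\le T\}. \tag{1.2}
$$

The modulus bounds $R_T$ from below. We show that $N(\delta;f)$ is, up to constants, the number of queries needed to reach accuracy of order $\delta$ on functions as steep as $f$, even when the profile is known.

### 1.2 Adaptive Procedures

We construct estimators that use no information about the profile. The first satisfies

$$
\mathbb P\big(\|\hat Z-Z(f)\|\le 2\delta_{cT}(f)\big)\ge0.9
$$

at every instance and in every dimension, for a universal $c>0$. The second has expected error within a constant factor of $R_T(P)$ when the modulus grows polynomially.

The design comes from Cai, Chen and Zhu (2023), who treat a univariate convex function observed in white noise. They localize the minimizer dyadically and let each step correct the one before it. They find the right resolution by examining slopes on the two flanks of the current location. Coarse steps have a strong signal, so their error probabilities are summable and no logarithm appears.

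In high dimension there are no two flanks to examine, and a flat direction may stay invisible until late in the search. We create the missing flank by tilting $f$ with an amplified copy of its current slope. Nearby points with opposite slopes show that a much flatter point is close by. A large tilt gives a strong signal, so most of the search for the right scale is cheap.

### 1.3 Related Literature

The two-point benchmark originates in Cai and Low (2015), and Chatterjee et al. (2016) is the closest earlier work on our problem. Duchi and Ruan (2021) give an asymptotic local theory for smooth problems. With noisy function values in one dimension, Carpentier et al. (2026) remove the logarithms from the worst-case rate, and Breuer, Bakhtiari and Jamieson (2026) study instance-dependent sample complexity.

For uniformly convex functions, the adaptive method of Juditsky and Nesterov (2014) loses a power of $\log T$. Carmon and Hinder (2022) adapt to strong convexity with doubly logarithmic losses. The restart schemes of Xu, Lin and Yang (2017) cover Hölder growth and sharpness with extra logarithmic factors. Our bounds contain none of these factors and apply to every profile.

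Several of our tools are borrowed:

- proximal steps, from Rockafellar (1976);
- a majority rule for boosting confidence, from Nemirovski and Yudin (1983), which Davis et al. (2021) also combine with proximal steps;
- backtracking, from the noisy search of Feige et al. (1994);
- closeness to a point of small slope as a goal, from Davis and Drusvyatskiy (2018);
- a comparison across resolutions in the manner of Lepski (1990).

Our argument with opposite slopes is in the spirit of Brøndsted and Rockafellar (1965). Foster et al. (2019) derive a lower bound for small gradients from noisy binary search, and Theorem 2.2 uses a related construction with unequal slopes. Areces, Duchi and Sommers (2026) use random tilts for a different purpose, finding stationary points.

### 1.4 Organization of the Paper

Section 2 gives the lower bounds. Section 3 constructs the main procedure and states its optimality. Section 4 treats expected risk, and Section 5 discusses extensions. All proofs are in the Appendix.

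### 1.5 Notation

The letters $c$ and $C$, and the constants in $O(\cdot)$, are universal unless subscripted. We omit $f$ from $Z$, $\omega$, $s$ and $N$ when no confusion can arise. By compactness, $\omega(\varepsilon)\ge r$ if and only if $s(r)\le\varepsilon$. All slopes are at most $G$, so $\omega(G)\ge D/2$. It follows that $\delta_T\ge D/2$ for $T<1$.

## 2. Benchmarks

### 2.1 Local Modulus of Continuity

The first bound is the counterpart, under (1.1), of the bound of Chatterjee et al. (2016) for Gaussian noise.

**Theorem 2.1.** *If $P$ is an instance with $G/2$ in place of $G$, then*

$$
R_T(P)\ge\tfrac13\,\omega\big(G/(8\sqrt T);f\big).
$$

The slack leaves room to perturb $P$. Every instance has it once $G$ is doubled.

### 2.2 The Cost of Passing Through the Scales

A single value of the modulus cannot describe the error at every function. For example, $\omega(\varepsilon)=0$ for small $\varepsilon$ when $f(x)=\|x-Z\|$. The next result accounts for all scales.

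For a nondecreasing $\sigma:(0,D]\to(0,G/4]$, put

$$
\mathcal F(\sigma)=\{f\in\mathcal F:\ s(r;f)\ge\sigma(r)\text{ for all }r\le D\},\qquad
N_\sigma(\delta)=\sum_{l\ge0:\ 2^l\delta\le D}\frac{G^2}{\sigma(2^l\delta)^2}.
$$

**Theorem 2.2.** *Let $0<\delta\le D$. If a procedure with $T$ queries satisfies $\mathbb P(\|\hat Z-Z(f)\|\le\delta/16)\ge3/4$ at every instance with $f\in\mathcal F(\sigma)$, then $T\ge N_\sigma(\delta)/352$.*

The procedure may depend on $\sigma$, and the hard oracles are bounded. Taking $\sigma=\min\{s(\cdot\,;f),G/4\}$ gives a class that contains a prescribed $f$ and has $N_\sigma(\delta)\ge N(\delta;f)$.

**Example 2.1.** Suppose $f(x)-f(Z)\ge\mu\|x-Z\|^\kappa$ on $X$. Convexity gives $s(r)\ge\mu r^{\kappa-1}$. Summing (1.2),

$$
\delta_T\le C_\kappa\Big(\frac{G}{\mu\sqrt T}\Big)^{1/(\kappa-1)}\quad(\kappa>1),\qquad
\delta_T\le 2D\cdot 2^{-\mu^2T/G^2}\quad(\kappa=1).
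$$

For $\kappa>1$ the finest scale dominates the sum. For $\kappa=1$ all scales contribute equally.

## 3. Adaptive Procedure and Optimality

Rescale $f$ so that $G=1$. Fix an integer $J\ge0$, and for $0\le j\le J$ set

$$
\varepsilon_j=2^{-j},\qquad m_j=2^{J-j}.
$$

We call $j$ a *level*. The procedure will use $O(4^J)$ queries.

### 3.1 The Construction

Localization shrinks the search radius at a given level. Calibration finds a starting radius for a new level. A stopping rule decides when to change level.

#### 3.1.1 Probes and Certificates

A pair $(x,r)$, with $x\in X$ and $r>0$, is an *$\varepsilon$-certificate* if some point of slope at most $\varepsilon$ lies within distance $r$ of $x$. In that case

$$
\|x-Z\|\le r+\omega(\varepsilon). \tag{3.1}
$$

The *probe* $(x,\rho,\varepsilon,v)$ has center $x$, scale $\rho$, slope $\varepsilon$ and tilt $v$. It computes an estimate $\hat z\in X$ of

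$$
z=\arg\min_{y\in X}\Big\{f(y)-\langle v,y\rangle+\frac{\varepsilon}{2\rho}\|y-x\|^2\Big\}.
$$

The probe *passes* if $\|\hat z-x\|\le\rho/2$, and *fails* otherwise. It is *accurate* if $\|\hat z-z\|\le\theta\rho$, where $\theta=2^{-8}$. Passing is observable, while accuracy is not. Lemma A.1 makes a probe accurate with probability $1-p$ using $O(\varepsilon^{-2}\log(1/p))$ queries.

#### 3.1.2 Localization

The input at level $j<J$ is an $\varepsilon_j$-certificate $(x,r)$. Put $m=m_j$ and $\rho_k=16r\,2^{-k}$. Keep a stack of points, starting with $x^{(0)}=x$, and repeat the following step $4m$ times.

> Let $x^{(k)}$ be the top entry, and run the probe $(x^{(k)},\rho_k,\varepsilon_j,0)$. If it passes, push $\hat z$ as $x^{(k+1)}$. If it fails and $k>0$, remove $x^{(k)}$.

If the stack now has an entry $x^{(m)}$, run the confirming probe $(x^{(m)},2^{-m}r/\theta,\varepsilon_j,0)$. If that probe passes, localization *succeeds* and returns $(\hat z,2^{-m}r)$. In all other cases it *stalls*.

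#### 3.1.3 Calibration

The input at level $i\ge1$ is an $\varepsilon_{i-1}$-certificate $(x,r)$.

1. Run the probe $(x,8r,8\varepsilon_i,0)$ and set $\hat a=(\varepsilon_i/r)(x-\hat z)$.
2. Set $U_0=D$. For $k=1,\dots,i$, do the following bisection.
   - Start with $l_-=0$ and $l_+=2\cdot4^{J-k}$.
   - While $l_+-l_->1$, take the midpoint $l$ and run the probe $(x,\ 2^{-l}U_{k-1},\ \varepsilon_k/16,\ -2^{i-k}\hat a)$. Set $l_-=l$ if it passes and $l_+=l$ otherwise.
   - Put $U_k=2^{-l_-}U_{k-1}$.
3. With $\varrho=\max\{U_i,3r\}$, run the probe $(x,128\varrho,\varepsilon_i,0)$ and return $(\hat z,\varrho/2)$.

Step 2 removes the last logarithmic factor. A direct bisection over the $\log(D/\delta)$ candidate scales would need about $\log\log(D/\delta)$ probes of the most expensive kind. Here the strongly tilted probes, which are cheap, do most of that search.

#### 3.1.4 Stopping Rule

The procedure keeps a current level $j$, a clock $t$, and a pair $(x_i,r_i)$ for each level. Initially $j=t=0$, each $x_i$ is an arbitrary point of $X$, and each $r_i=D$.

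To *promote to level $i$* means three things: calibrate at level $i$ from $(x_{i-1},r_{i-1})$, store the output as $(x_i,r_i)$ if its radius is smaller than $r_i$, and set $j=i$.

While $j<J$ and $t<8\cdot2^J$, do the following.

1. Localize at level $j$ from $(x_j,r_j)$.
   - On success, store the output as $(x_j,r_j)$ and add $2^j$ to $t$.
   - On a stall, increase $t$ to the next multiple of $2^{j+1}$ and promote to level $j+1$.
2. Go in increasing order through the levels $i>j$ for which $2^i$ divides $t$. For each, run the *check* $(x_{i-1},r_{i-1}/\theta,\varepsilon_i,0)$.
   - If it passes, set $(x_i,r_i)=(\hat z,r_{i-1})$.
   - If it fails, promote to level $i$.

Thus a cheap level is abandoned only on evidence that $f$ is too flat for it.

#### 3.1.5 Estimation

Finally, run the probe $(x_J,r_J,\varepsilon_J,0)$ with $2^{-13}$ in place of $\theta$. Return $\hat Z=\hat z$ and $\hat r=2^{-13}r_J$.

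The probes that operate the stack have error probability $10^{-3}$. Every other probe has its slope written above as $\varepsilon_k$, $8\varepsilon_k$ or $\varepsilon_k/16$. We call $k$ its *index* and give it error probability $10^{-3}m_k^{-2}$. Denote the whole procedure by $\mathcal A_J$.

### 3.2 Statistical Optimality

**Proposition 3.1.** *Let $\Delta_J=\delta_{4^J/65}(f)$. Then $\omega(8\varepsilon_J)\le\Delta_J$. The procedure $\mathcal A_J$ always uses at most $C_04^J$ queries, for a universal $C_0$. With probability at least $0.9$, its output is a $2\varepsilon_J$-certificate with $\hat r\le\Delta_J$.*

Given a budget $T$, use the largest $J$ with $C_04^J\le T$. If there is none, return any point of $X$.

**Theorem 3.1 (Estimation of the Minimizer).** *There is a universal $c>0$ such that, for all $d$, $X$, $T$ and every instance,*

$$
\mathbb P\big(\|\hat Z-Z(f)\|\le2\delta_{cT}(f)\big)\ge0.9.
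$$

*In particular, for every $\sigma$ and $\delta\le D$, a budget $T\ge N_\sigma(\delta)/c$ gives error at most $2\delta$ on $\mathcal F(\sigma)$ with probability at least $0.9$.*

This matches Theorem 2.2 up to universal constants in the budget and the error. Knowing the profile is therefore worth at most a constant factor.

To control the objective value, spend half the budget on $\mathcal A_J$. Then take $n=\lfloor T/2\rfloor$ projected stochastic subgradient steps from $\hat Z$ with step size $\hat r/(G\sqrt n)$. Let $\bar x$ be the average of the points queried in these steps.

**Theorem 3.2 (Objective Value).** *At every instance,*

$$
\mathbb P\Big(f(\bar x)-f(Z)\le \frac{CG\,\delta_{cT}(f)}{\sqrt T}\Big)\ge0.8.
$$

In Example 2.1 with $\kappa>1$, this bound is $C_\kappa\,\mu^{-1/(\kappa-1)}(G/\sqrt T)^{\kappa/(\kappa-1)}$, with neither $\mu$ nor $\kappa$ known. For $\mu$-strongly convex functions it is $CG^2/(\mu T)$.

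## 4. Expected Risk

The benchmark $R_T$ is an expectation, so large errors must also be controlled. We do this by combining runs at several confidence levels.

### 4.1 Data-driven Procedure

Given pairs $(x_1,r_1),\dots,(x_n,r_n)$, the *majority rule* returns a center $u\in\{x_1,\dots,x_n\}$ and a radius $\varrho$. They are chosen to minimize $\varrho$ subject to $\|x_k-u\|+r_k\le\varrho$ for more than half of the indices $k$.

For $l=0,\dots,J$, apply this rule to $2^{l+2}$ independent runs of $\mathcal A_{J-l}$, obtaining $(u_l,\varrho_l)$. Put $w_0=u_0$. For $l=1,\dots,J$, run the probe

$$
\Big(w_{l-1},\ \max\big\{\tfrac12\|w_{l-1}-u_l\|,\ 16\varrho_l\big\},\ 8\varepsilon_{J-l},\ 0\Big)
$$

with error probability $e^{-2^l}$. Set $w_l=w_{l-1}$ if it passes and $w_l=u_l$ otherwise. Return $\tilde Z=w_J$.

The cost is $\sum_lO(2^l4^{J-l})=O(4^J)$. As before, take $J$ as large as the budget permits, and return any point if no $J$ fits.

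### 4.2 Statistical Optimality

**Theorem 4.1.** *At every instance,*

$$
\mathbb E\|\tilde Z-Z(f)\|\le C\sum_{l\ge0}e^{-2^{l-1}}\,\delta_{cT/4^l}(f). \tag{4.1}
$$

*Suppose further that, with $\eta=G/(8\sqrt T)$ and some $K,\gamma>0$,*

$$
\omega(u\eta;f)\le Ku^\gamma\,\omega(\eta;f)\qquad\text{for all }u\ge1. \tag{4.2}
$$

*Then $\mathbb E\|\tilde Z-Z(f)\|\le C_\gamma K\,\omega(\eta;f)$. For an instance $P$ as in Theorem 2.1, it follows that*

$$
\mathbb E\|\tilde Z-Z(f)\|\le 3C_\gamma K\,R_T(P).
$$

The estimator uses neither $K$ nor $\gamma$.

**Remark 4.1.** Chatterjee et al. (2016) use $N(0,\tau^2I_d)$ noise, for which the modulus is evaluated at $\tau/\sqrt T$. An $L$-Lipschitz function then satisfies (1.1) with $G^2=L^2+d\tau^2$. If the modulus grows polynomially, Theorem 4.1 attains $\omega(\tau/\sqrt T;f)$ up to a factor depending only on the growth constants and $G/\tau$. This factor does not depend on $T$.

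## 5. Discussion

The proofs of Theorems 3.1 and 4.1 use convexity only through the maximal monotonicity of $A$. Their upper bounds therefore hold when $\partial f$ is replaced by any maximal monotone operator bounded by $G$, provided the resulting variational inequality on $X$ has a unique solution. This includes convex-concave saddle problems.

The results have some limits. The constants are large, and we have not tried to reduce them. The objective value is controlled in probability only. The radius $\hat r$ is not a confidence radius for $Z(f)$, because (3.1) also involves the unknown modulus.

Two extensions seem natural. One is to allow a set of minimizers and measure the distance to that set. The other is to separate the noise level from the Lipschitz constant when $f$ is smooth.

## Appendix: Proofs

We take $G=1$ in Sections A.1–A.6.

### A.1 Probes

We use the following Chernoff bound. If $n$ independent trials each succeed with probability at least $0.9$, then more than half succeed with probability at least $1-0.6^n$.

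**Lemma A.1.** *For $\theta\in(0,1)$, $\varepsilon\le8$ and $p\le1/2$, a probe can be made accurate with probability at least $1-p$ using $O(\theta^{-2}\varepsilon^{-2}\log(1/p))$ queries.*

*Proof.* Put $\lambda=\varepsilon/\rho$. Optimality of $z$ means that

$$
v+\lambda(x-z)\in A(z). \tag{A.1}
$$

Hence there is $g^*\in\partial f(z)$ such that $z=\Pi_X\big(z-h[g^*-v+\lambda(z-x)]\big)$ for every $h>0$, where $\Pi_X$ is the projection onto $X$.

Start at $y_1=x$, let $g_i$ be the response at $y_i$, and set

$$
y_{i+1}=\Pi_X\Big(y_i-\frac{g_i-v+\lambda(y_i-x)}{\lambda i}\Big).
$$

Since $\Pi_X$ is nonexpansive,

$$
\lambda i\,\|y_{i+1}-z\|\le\|\lambda(i-1)(y_i-z)-(g_i-g^*)\|.
$$

Square and take expectations. The cross term is nonpositive by monotonicity, and $\mathbb E\|g_i-g^*\|^2\le4$. By induction,

$$
\mathbb E\|y_{n+1}-z\|^2\le \frac{4\rho^2}{n\varepsilon^2}.
$$

For $n=\lceil360/(\theta\varepsilon)^2\rceil$, the error is at most $\theta\rho/3$ with probability at least $0.9$.

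Repeat $O(\log(1/p))$ times and apply the majority rule with all radii zero. Suppose more than half the estimates are within $\theta\rho/3$ of $z$. Then the selected ball has radius at most $2\theta\rho/3$ and contains one of them. Its center is within $\theta\rho$ of $z$. ∎

**Lemma A.2.**

*(i) For every $y\in X$ and $b\in A(y)$,*

$$
\|z-x\|\le\|y-x\|+\rho\|b-v\|/\varepsilon.
$$

*In particular, an accurate probe passes if $\|y-x\|\le\rho/8$ and $\|b-v\|\le\varepsilon/4$.*

*(ii) If an accurate probe passes, then $\|z-x\|\le\rho$ and $A(z)$ contains a vector within $\varepsilon$ of $v$. If also $v=0$, then $(\hat z,\theta\rho)$ is an $\varepsilon$-certificate.*

*Proof.* Put $w=x-z$, $e=x-y$ and $e'=(b-v)/\lambda$. Monotonicity and (A.1) give $\langle w-e',e-w\rangle\ge0$. So $w$ lies in the ball with diameter $[e,e']$, and $\|w\|\le\|e\|+\|e'\|$. As $3/8+\theta\le1/2$, this proves (i). Part (ii) follows from (A.1) and $1/2+\theta\le1$. ∎

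### A.2 Localization

**Lemma A.3.** *Suppose that the input is an $\varepsilon_j$-certificate, at most $m$ of the $4m$ stack probes are inaccurate, and the confirming probe is accurate if it is run. Then a success returns an $\varepsilon_j$-certificate, and a stall implies $r<2^{4m}\omega(\varepsilon_j)$.*

*Proof.* The first claim is Lemma A.2(ii). For the second, assume $\omega(\varepsilon_j)\le2^{-4m}r$. We show that localization succeeds.

Call an entry $x^{(k)}$ *good* if $\|x^{(k)}-Z\|\le\rho_k/8$, and *bad* otherwise. The bottom entry is good by (3.1). An accurate probe at a good entry passes, by Lemma A.2(i) with $y=Z$ and $b=0$.

An accurate pass at any entry pushes a good entry. Indeed $k\le4m-1$, so $\omega(\varepsilon_j)\le\rho_k/32$, and

$$
\|\hat z-Z\|\le\theta\rho_k+\omega(\varepsilon_j)\le\rho_{k+1}/8.
$$

Thus every accurate step pushes a good entry or removes a bad one.

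Consider the number of good entries minus the number of bad ones. It rises by one at each accurate step and falls by at most one at any other step. Its net increase is at least $2m$, so the final stack has a good entry $x^{(k)}$ with $k\ge m$.

Consecutive entries always satisfy $\|x^{(l+1)}-x^{(l)}\|\le\rho_l/2$. Hence

$$
\|x^{(m)}-Z\|\le\tfrac98\rho_m=18\cdot2^{-m}r\le\tfrac18\cdot 2^{-m}r/\theta,
$$

and the confirming probe passes. ∎

### A.3 Calibration

Here and in Section A.4, fix $\delta>\Delta_J$, so that $N(\delta)\le4^J/65$. Then

$$
\omega(8\varepsilon_J)<\delta, \tag{A.2}
$$

since otherwise the first term of $N(\delta)$ would be at least $4^J/64$. Define

$$
\bar\omega_j=\max\{\omega(4\varepsilon_j),\delta\},\qquad
n_j=\#\{l\ge0:\ 2^l\delta\le\omega(4\varepsilon_j)\}.
$$

Each $l$ counted by $n_j$ has $4^j\le16/s(2^l\delta)^2$. Consequently

$$
\bar\omega_j\le2^{n_j}\delta,\qquad n_j\le4^{J-j-1},\qquad
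\sum_j4^jn_j\le\tfrac{64}{3}N(\delta)\le\tfrac13\,4^J. \tag{A.3}
$$

**Lemma A.4.** *Suppose that the input $(x,r)$ is an $\varepsilon_{i-1}$-certificate and all probes are accurate. Then calibration returns an $\varepsilon_i$-certificate of radius at most $8r+16\bar\omega_i$.*

*Proof.* Write $\varepsilon=\varepsilon_i$. Let $z_0$ be the exact solution of the first probe, and put $a=(\varepsilon/r)(x-z_0)\in A(z_0)$. Lemma A.2(i) and accuracy give

$$
\|z_0-x\|\le3r,\qquad\|a\|\le3\varepsilon,\qquad\|\hat a-a\|\le\varepsilon/32,\qquad \|\hat a\|\le 4\varepsilon.
$$

*The radius.* At stage $k$, the tilt $v$ has norm at most $4\varepsilon_k$. By compactness, $v\in A(y)$ for some $y\in X$. By (3.1), $\|y-x\|\le r+2\omega(4\varepsilon_k)$. So every stage-$k$ probe with scale at least $8r+16\bar\omega_k$ passes.

When the bisection ends, either $l_-\ge4^{J-k}$ or the probe at scale $U_k/2$ has failed. Therefore

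$$
U_k\le\max\big\{2^{-4^{J-k}}U_{k-1},\ 16r+32\bar\omega_k\big\}.
$$

We have $U_0\le2\bar\omega_0$, and (A.3) gives $2^{-4^{J-k}}\bar\omega_{k-1}\le\delta\le\bar\omega_k$. Induction yields $U_k\le16r+32\bar\omega_k$. Hence $\varrho/2\le8r+16\bar\omega_i$.

*Validity.* Since $128\theta=1/2$, it suffices by Lemma A.2(ii) to show that the last probe passes. If $U_i=D$, this follows from Lemma A.2(i) with $y=Z$.

Otherwise, a probe with scale $U_i$ and tilt $-\nu\hat a$ has passed, where $\nu=2^{i-k}$ for some $k$. It supplies $z_1$ and $b\in A(z_1)$ with

$$
\|z_1-x\|\le U_i,\qquad\|b+\nu\hat a\|\le\nu\varepsilon/16.
$$

The slopes $a$ and $b$ are nearly opposite. For $w=(\nu a+b)/(\nu+1)$ we get

$$
\|w\|\le\frac\varepsilon8,\qquad\frac{\nu\|a\|+\|b\|}{\nu+1}\le8\varepsilon.
$$

Let $z$ solve the last probe, whose scale is $\rho=128\varrho$. Put $a'=(\varepsilon/\rho)(x-z)\in A(z)$ and $q=\|z-x\|/\rho$. Both $z_0$ and $z_1$ lie within $\varrho$ of $x$, so monotonicity gives

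$$
\langle a'-a,x-z\rangle\le\varrho(\|a'\|+\|a\|),\qquad
\langle a'-b,x-z\rangle\le\varrho(\|a'\|+\|b\|).
$$

Average these with weights $\nu/(\nu+1)$ and $1/(\nu+1)$, and divide by $\varepsilon\rho$. The result is

$$
q^2-\frac q8\le\frac{q+8}{128}.
$$

This forces $q<3/8$, so the probe passes. ∎

### A.4 Proof of Proposition 3.1

*Cost and error probability.* The clock never exceeds $8\cdot2^J$. A localization at level $j$ advances it by at least $2^j$ and spends $O(m_j4^j)=O(2^J2^j)$ queries on stack probes. All stack probes together therefore cost $O(4^J)$.

Put $h=J-k$. Each level is entered at most once, so the probes of index $k$ consist of at most

- $8m_k$ confirming probes and $8m_k$ checks,
- $(h+1)(2h+1)\le4m_k$ tilted probes, and
- three others.

Their number is at most $23m_k$, and each costs $O(4^k(1+h))$. Summing over $k$ gives $O(4^J)$.

The error probabilities hold conditionally on the past. So some indexed probe is inaccurate with probability at most $0.023\sum_km_k^{-1}\le0.046$.

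A localization has more than $m$ inaccurate stack probes with probability at most $2^{4m}10^{-3m}$. Over all localizations this sums to at most $\sum_{j<J}8m_j(0.016)^{m_j}<0.005$.

We work from now on outside these two events.

*Measuring progress.* Put $H_j=2^{13m_j}\bar\omega_j$. This sequence is decreasing, $H_0\ge D$, and $H_J=2^{13}\delta$. For $0<u\le H_0$, let $j(u)=\max\{j:H_j\ge u\}$. Define the strictly decreasing function

$$
\Theta(r)=2^{-J}\int_r^{H_0}\frac{4^{j(u)}}{u\ln2}\,du.
$$

By (A.3),

$$
\Theta(H_J)=2^{-J}\sum_{j<J}4^j\log_2\frac{H_j}{H_{j+1}}
\le2^{-J}\sum_{j<J}4^j(13m_{j+1}+n_j)\le7\cdot2^J. \tag{A.4}
$$

Say that a level is *refreshed* by a successful localization, a passed check or a promotion at that level. Let $t_i$ be the clock at the latest refresh of level $i$, initially $0$. The schedule refreshes every level $i\ge j$ at each multiple of $2^i$, so each refresh raises $t_i$ by $2^i$. Stored radii never exceed $D$.

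We claim that the following hold initially and after each refresh:

- **(a)** each $(x_i,r_i)$ is an $\varepsilon_i$-certificate;
- **(b)** $r_j\le H_j$;
- **(c)** $\Theta(r_i)\ge t_i-2^{j+1}$ for all $i\ge j$.

They hold initially because $Z$ has slope zero and $D\le H_0$. Lemmas A.2–A.4 preserve (a). We verify (b) and (c) for each kind of refresh.

*Successful localization.* The radius shrinks, so (b) persists. By (b), $j(u)\ge j$ for $u\le r_j$. Hence $\Theta(r_j)$ rises by at least $2^{-J}4^jm_j=2^j$, which is the increase in $t_j$.

*Passed check at level $i$.* Here $r_i=r_{i-1}$ and $t_i=t_{i-1}$. So (c) for level $i$ follows from (c) for level $i-1$.

*Promotion to level $i$.* We first show that

$$
r_{i-1}\le2^{8m_i}\bar\omega_i.
$$

After a stall, this is Lemma A.3, as $m_{i-1}=2m_i$. After a failed check, Lemma A.2(i) gives $\|x_{i-1}-Z\|>32r_{i-1}$. Then (3.1) gives the stronger bound $r_{i-1}<\omega(\varepsilon_{i-1})$.

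By Lemma A.4, the new radius is at most $24\cdot2^{8m_i}\bar\omega_i\le H_i$, which is (b).

For (c), note that $r_i$ does not increase and the previous current level was at most $i-1$. Thus

$$
\Theta(r_i)\ge(t-2^i)-2^i=t-2^{i+1}.
$$

For higher levels, (c) only becomes weaker. This proves the claim.

*Conclusion.* If the loop ends with $j=J$, then $r_J\le H_J$ by (b). Otherwise $t_J=8\cdot2^J$, and (c) gives $\Theta(r_J)\ge7\cdot2^J$. By (A.4), again $r_J\le H_J$. In both cases $\hat r\le\delta$.

In the last probe, (a) and Lemma A.2(i) give $\|z-x_J\|\le2r_J$. So $z$ has slope at most $2\varepsilon_J$, and $\|\hat Z-z\|\le\hat r$.

Neither the procedure nor the two excluded events depend on $\delta$. Letting $\delta\downarrow\Delta_J$ here and in (A.2) completes the proof. ∎

### A.5 Proofs of Theorems 3.1 and 3.2

Choose $c$ small enough that $cT\le4^J/65$ for the $J$ in use, and that $cT<1$ when no $J$ fits the budget. In the latter case $D\le2\delta_{cT}$, and both theorems hold for any point of $X$. Otherwise Theorem 3.1 follows from Proposition 3.1 and (3.1).

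For Theorem 3.2, condition on an output satisfying Proposition 3.1. There is a point $y$ within $\hat r$ of $\hat Z$ whose slope is at most $2\varepsilon_J$. Convexity gives $f(y)-f(Z)\le2\varepsilon_J\Delta_J$.

With step size $h=\hat r/\sqrt n$, the iterates $y_i$ satisfy

$$
\mathbb E\|y_{i+1}-y\|^2\le\mathbb E\|y_i-y\|^2-2h\,\mathbb E[f(y_i)-f(y)]+h^2.
$$

Summing and using Jensen's inequality gives $\mathbb Ef(\bar x)-f(y)\le\hat r/\sqrt n$.

Since $\varepsilon_J\le C/\sqrt T$, the nonnegative variable $f(\bar x)-f(Z)$ has conditional mean at most $C\delta_{cT}/\sqrt T$. Markov's inequality finishes the proof. ∎

### A.6 Proof of Theorem 4.1

The case in which no $J$ fits is handled as in Section A.5. Write $d_l=\Delta_{J-l}$.

With probability at least $1-e^{-2^l}$, more than half the runs at stage $l$ satisfy Proposition 3.1. Those runs have radii at most $d_l$ and centers within $2d_l$ of $Z$. Then $\varrho_l\le5d_l$, and the selected ball contains the ball of one such run. So $(u_l,\varrho_l)$ is a $2\varepsilon_{J-l}$-certificate and $\|u_l-Z\|\le6d_l$.

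Let $E_l$ be the event that this holds, and that the comparison probe is accurate, at every stage $k\ge l$. The events $E_l$ increase with $l$, and $\mathbb P(E_l^c)\le4e^{-2^l}$.

On $E_l$ we have $\|w_l-Z\|\le81d_l$. This is clear if $w_l=u_l$. Otherwise the probe passed, and Lemma A.2(ii) gives

$$
\|w_l-Z\|\le d_l+\max\big\{\tfrac12(\|w_l-Z\|+6d_l),\ 80d_l\big\},
$$

which implies the same bound.

Now consider a stage $k>l$, and suppose $(w_{k-1},r)$ is a $2\varepsilon_{J-k}$-certificate. By Lemma A.2(i), the probe can fail only if its scale is below $8r$. A replacement therefore moves the point by less than $16r$. It also supplies a certificate of radius $\varrho_k<r/2$, which remains valid at later stages.

Starting from $r=81d_l$, the total movement is at most $32\cdot81d_l$. Thus $\|\tilde Z-Z\|\le Cd_l$ on $E_l$. Off $E_J$, the error is at most $D\le2d_J$. Summing over $E_0$, the sets $E_l\setminus E_{l-1}$ and $E_J^c$ proves (4.1).

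Finally assume (4.2), and put $W=K\omega(\eta)$. Inverting (4.2) gives $s(r)\ge\eta(r/W)^{1/\gamma}$ for $r>W$. Hence

$$
N(\delta)\le\frac{64\,T\,(W/\delta)^{2/\gamma}}{1-4^{-1/\gamma}}\qquad(\delta>W).
$$

It follows that $\delta_{cT/4^l}\le C_\gamma2^{l\gamma}W$. Substituting in (4.1) and applying Theorem 2.1 gives the remaining claims. ∎

### A.7 Proof of Theorem 2.1

Let $\eta=G/(8\sqrt T)$, and let $y$ attain $\omega(\eta)$. The function $f_1=f+2\eta\|\cdot-y\|$ is $G$-Lipschitz and satisfies $f_1(x)-f_1(y)\ge\eta\|x-y\|$ on $X$. So $f_1\in\mathcal F$ and $Z(f_1)=y$.

Let $u(x)$ be a subgradient of $\|\cdot-y\|$ at $x$. For $f_1$ use the oracle

$$
g+2\eta\,u(x)\,\xi/p,
$$

where $g$ is the response under $P$ and $\xi$ is an independent Bernoulli variable with mean $p=1/(2T)$. The added term has root mean square at most $2\eta/\sqrt p<G/2$. This defines an instance $P'$.

All $T$ Bernoulli variables vanish with probability at least $1/2$. Conditionally on that event, the transcript has its law under $P$. Therefore

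$$
\omega(\eta)\le\mathbb E_P\|\hat Z-Z(f)\|+\mathbb E_P\|\hat Z-y\|
\le\mathbb E_P\|\hat Z-Z(f)\|+2\,\mathbb E_{P'}\|\hat Z-y\|.
$$

The larger of the two risks is at least $\omega(\eta)/3$. ∎

### A.8 Proof of Theorem 2.2

*The instances.* Choose a segment $[o,o+De]\subset X$ with $\|e\|=1$, and let $\ell$ be the line through it. Since $D$ is the diameter, $\pi(x)=\langle e,x-o\rangle$ lies in $[0,D]$ for all $x\in X$.

Put $L_k=D4^{-(k-1)}$ and $\sigma_k=\sigma(L_k)$. Let $n$ be the first index with $L_n\le\delta$, so that $L_n>\delta/4$.

For $b\in\{0,1\}^n$, let $I_0=[0,D]$. Let $I_k$ be the closed leftmost or rightmost quarter of $I_{k-1}$, according to $b_k$. Let $z_b$ be the midpoint of $I_n$, and set $I_{n+1}=\emptyset$. Define

$$
\psi_b(u)=\operatorname{sign}(u-z_b)\,\sigma_k\qquad\text{for }u\in I_{k-1}\setminus I_k,\quad1\le k\le n+1.
$$

This function is nondecreasing. Let $\phi_b$ be its primitive, extended linearly outside $[0,D]$, and put

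$$
f_b(x)=\phi_b(\pi(x))+\tfrac G2\operatorname{dist}(x,\ell).
$$

The unique minimizer of $f_b$ is $o+z_be$. At a point of $X$ off $\ell$, moving to its projection on $\ell$ shows that the slope is at least $G/2$. At a point of $\ell$ other than the minimizer, with $\pi(x)\in I_{k-1}\setminus I_k$, the slope is at least $\sigma_k$ and the distance to the minimizer is at most $L_k$. Thus $f_b\in\mathcal F(\sigma)$.

The oracle returns $\frac G2(Ye+u(x))$. Here $u(x)$ is a fixed subgradient of $\operatorname{dist}(\cdot,\ell)$, and $Y\in\{-1,1\}$ has mean $2\psi_b(\pi(x))/G\in[-\frac12,\frac12]$. Only $Y$ carries information about $b$.

*Information in one query.* Draw $b$ uniformly. Let $\mathcal H_t$ consist of the procedure's random seed and the first $t$ responses. Let $E_k$ be the event that the $t$-th query $x$ has $\pi(x)\in I_k$.

Condition on $\mathcal H_{t-1}$ and $b_{<k}$. Off $E_{k-1}$, the law of $Y_t$ does not depend on $b_k$. On $E_{k-1}$, its conditional means for the two values of $b_k$ differ by at most $4\sigma_k/G$.

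Let $q$ be the conditional probability that $b_k=1$. Bounding relative entropy by $\chi^2$ divergence shows that the conditional information is at most

$$
\tfrac43\,(4\sigma_k/G)^2\,q(1-q).
$$

At least one value of $b_k$ excludes $\pi(x)$ from $I_k$. So $q(1-q)$ is at most the conditional probability of $E_k^c$. Averaging,

$$
I(b_k;Y_t\mid b_{<k},\mathcal H_{t-1})\le22\,\frac{\sigma_k^2}{G^2}\,\mathbb P(E_{k-1}\setminus E_k).
$$

The events $E_{k-1}\setminus E_k$ are disjoint. Summing over $k$ and $t$ and using the chain rule gives

$$
\sum_{k=1}^n\frac{G^2}{\sigma_k^2}\,I(b_k;\mathcal H_T\mid b_{<k})\le22T.
$$

*Information needed.* Distinct minimizers are at least $L_n/2>\delta/8$ apart. The procedure therefore recovers $b$ with probability at least $3/4$. By independence of the bits and Fano's inequality, each information term above is at least $\ln2-\frac14\ln4-\frac34\ln\frac43>\frac18$.

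Finally, every point $2^l\delta\le D$ lies in one of the intervals $[L_k,4L_k)$ with $k\le n$. Each interval holds at most two such points, so

$$
N_\sigma(\delta)\le2\sum_{k=1}^n\frac{G^2}{\sigma_k^2}\le352\,T.\qquad∎
$$
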